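# Modified shortening of AME states in every large local dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modified shortening builds a quantum code of distance ⌊n/2⌋ from an absolutely maximally entangled (AME) state of n parties by applying the powers of one Pauli string. It uses a finite field, so the local dimension q must be a prime power. We remove this requirement for every integer q ≥ 10⁹n²2ⁿ. For odd n we obtain a pure code of distance ⌊n/2⌋ with two logical qudits instead of one, whose codewords are Pauli images of a single AME state. For even n we obtain a pure code with one logical qudit, whose codewords are (n/2−1)-uniform. We also construct nested chains of optimal codes. These results follow from one theorem: on a space of dimension D, any 10⁻⁷D/ln D non-identity Pauli strings have expectation value exactly zero in a common pure state. This theorem also gives the Gilbert–Varshamov bound for pure codes in every local dimension q ≥ 2, up to a factor O(n ln q) in the dimension of the code.

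## I. Introduction

Pure quantum error correcting codes (QECCs) are subspaces of highly entangled states. A code is pure and has distance d when every state in it is (d−1)-uniform, that is, has maximally mixed reductions to any d−1 parties [1]–[3]. The extreme case is that of the ⌊n/2⌋-uniform states of n parties, called AME states.

The usual way to get a code from such a state is shortening, which costs one party for each logical qudit. Raissi [4], building on [5], showed how to keep all the parties. Her *modified shortening* takes an AME state defined by a classical maximum distance separable (MDS) code and applies the powers of a Pauli string to it. The result is an $[\![n,1,\lfloor n/2\rfloor]\!]_q$ code with AME codewords, for prime powers $q\ge n-1$. She asked whether the method extends to $j$ logical qudits and distance $\lfloor n/2\rfloor+1-j$.

For prime powers the supply of AME states has since grown: Hontarenko and Życzkowski [6] reach $n=2q$ for odd $q$. Other dimensions are harder. A tensor product of states of prime-power dimension is only as uniform as its worst factor, and for $q\equiv2 \pmod 4$ one factor consists of qubits.

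Recent work passes this obstacle for particular parameters. AME states of seven [7] and nine [8] parties exist for all $q\ge3$. They exist for all $q\ge13$ at eleven parties and all $q\ge421$ at thirteen [9]. For general odd $n$, Pandya [8] covers $q=2r$, where $r\ge\max\{n,2^{n-2}\}$ is an odd prime power. For general $n$ and arbitrary large $q$, these papers rely on Keevash's existence theorem for designs [10], from which they obtain no numerical bound.

General existence arguments leave the same gap. The quantum Gilbert–Varshamov bound [11], [12] counts stabilizer codes over a finite field. The theorem of Knill, Laflamme and Viola [13] holds in every dimension, but its codes need not be pure, so it says nothing about uniformity. Random states are only approximately uniform [14], [15].

In this paper we show that a random state can be corrected so that it satisfies the required equations exactly. This works as long as the equations are fewer than the unknowns by a logarithmic factor. It gives a Gilbert–Varshamov bound for pure codes in every local dimension. It also gives modified shortening, and an iterated version of it, for every integer $q\ge10^9n^22^n$. In particular, AME states of any odd number of parties exist in all these dimensions.

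The result has three limitations. The states come from a randomized procedure and have no closed form. For even $n$ we do not obtain AME codewords. For prime powers, the algebraic constructions work at much smaller $q$.

The paper is organized as follows. Section II expresses purity through expectation values of Pauli strings. Section III shows how to make these values vanish, and Section IV applies this to modified shortening. The Gaussian estimates are in the appendices.

## II. Pauli strings, k-uniform states and optimal quantum codes

*Pauli strings.* On a party of any dimension $q\ge2$, let $X|j\rangle=|j+1 \bmod q\rangle$ and $Z|j\rangle=e^{2\pi i j/q}|j\rangle$. A Pauli string is a tensor product of operators $X^aZ^b$, and its weight $\mathrm{wt}$ is the number of non-identity factors. The parties may have different dimensions. If the total dimension is $D$, the $D^2$ strings form an orthonormal basis of the matrices for
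$$\langle A,B\rangle=\mathrm{Tr}(A^\dagger B)/D .$$
Strings commute up to phases, and their products and adjoints are strings up to phases.

On $n$ parties of dimension $q$, the number of strings of weight at most $w$ is
$$V_w=\sum_{j=0}^{w}\binom nj(q^2-1)^j\le\binom nw q^{2w}. \tag{1}$$
The inequality holds because each such string is supported in some set of $w$ parties.

*k-uniform states.* A state $|\phi\rangle$ is $k$-uniform exactly when $\langle\phi|E|\phi\rangle=0$ for all strings with $1\le\mathrm{wt}(E)\le k$. For $k=\lfloor n/2\rfloor$ it is called an $\mathrm{AME}(n,q)$ state.

*Quantum error correcting codes.* Vectors $|\phi_0\rangle,\dots,|\phi_{K-1}\rangle$ form an orthonormal basis of a pure $((n,K,d))_q$ code when
$$\langle\phi_x|E|\phi_y\rangle=\delta_{xy}\,\mathrm{Tr}(E)/q^n\qquad\text{for all strings with }\mathrm{wt}(E)<d. \tag{2}$$
We use round brackets because our codes need not be stabilizer codes. For $K=q^\kappa$ the quantum Singleton bound [2] reads
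$$d\le(n-\kappa)/2+1. \tag{3}$$
A code is *optimal* if $d$ is the largest integer that (3) allows.

A code can be described by a single state with a reference party of dimension $K$. The following form of this correspondence is standard [2], [3].

**Proposition 1.** *Let $|\Psi\rangle=K^{-1/2}\sum_x|x\rangle|\phi_x\rangle$ be a unit vector. Suppose that every non-identity string $F\otimes E$, with $F$ on the reference and $\mathrm{wt}(E)<d$, has expectation value zero in $|\Psi\rangle$. Then (2) holds.*

Indeed, by linearity $\langle\Psi|F\otimes E|\Psi\rangle=\mathrm{Tr}(F)\mathrm{Tr}(E)/(Kq^n)$ for every matrix $F$. Taking $F=|x\rangle\langle y|$ gives (2).

## III. Exact construction from a random state

Every condition in Section II asks that some Pauli strings have zero expectation value. The next theorem says that such conditions can always be met if there are not too many. Throughout, $c=10^{-7}$. We have not tried to optimize this constant.

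**Theorem 1.** *Let $\mathcal E$ be a set of non-identity Pauli strings on a space of total dimension $D\ge2$. If $|\mathcal E|\le cD/\ln D$, there is a unit vector $|\psi\rangle$ with $\langle\psi|E|\psi\rangle=0$ for all $E\in\mathcal E$.*

Before the proof, we give an example showing that the bound is sharp up to a factor $O(\ln D)$. Take one party of dimension $D$. If $Z^b$ has zero expectation value for all $b\ne0$, then all amplitudes $\psi_j$ have the same modulus. If $XZ^b$ has zero expectation value for all $b$, then $\overline{\psi_{j+1}}\psi_j=0$ for all $j$. So no state works for these $2D-1$ strings.

We now fix notation, writing vectors without kets. We may assume that $\mathcal E$ is not empty, which forces $D\ge10^7$. Enlarge $\mathcal E$ so that it is closed under adjoints up to phases. This at most doubles its size. With $m=|\mathcal E|$ and $\delta=m/D$, we then have
$$\eta:=\sqrt{\delta\ln D}\le\sqrt{2c}<1/2000. \tag{4}$$

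Let $\mathcal A$ be the complex span of $\mathcal E$, and let $\mathcal V$ be the real space of its Hermitian elements. Write $\|Y\|_2=\langle Y,Y\rangle^{1/2}$, and write $\|Y\|$ for the operator norm, so that $\|Y\|\le\sqrt D\,\|Y\|_2$. For $v\in\mathbb C^D$ define
$$A_v:\mathcal A\to\mathbb C^D,\quad A_vY=Yv,\qquad N(v)=\|A_v\|,\qquad \Delta(v)=\|A_v^\dagger A_v-I\|.$$
Then $N$ is a norm, and
$$\|v\|\le N(v)\le\sqrt D\,\|v\|,\qquad N(v)^2\le1+\Delta(v). \tag{5}$$

Define $Q(u,v)\in\mathcal V$ by
$$\langle Y,Q(u,v)\rangle=\mathrm{Re}\,(u^\dagger Yv)\qquad\text{for all }Y\in\mathcal V .$$
This map is symmetric and real-bilinear. We need a vector $\psi\neq0$ with $Q(\psi,\psi)=0$. For $Y,Y'\in\mathcal V$ we have $\langle Y',Q(Yv,v)\rangle=\mathrm{Re}\langle Y,A_v^\dagger A_vY'\rangle$. This identity and the Cauchy–Schwarz inequality give
$$\|Q(Yv,v)-Y\|_2\le\Delta(v)\|Y\|_2,\qquad \|Q(u,v)\|_2\le\|u\|\,N(v). \tag{6}$$

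Let $\Gamma$ be the finite group generated by all Pauli strings and $-I$. Conjugation by $U\in\Gamma$ multiplies each string by a phase, so it is an isometry of $\mathcal A$ and of $\mathcal V$. Hence
$$N(Uv)=N(v),\qquad\Delta(Uv)=\Delta(v),\qquad Q(Uu,Uv)=UQ(u,v)U^\dagger. \tag{7}$$
Call a map $f:\mathbb C^D\to\mathcal V$ *equivariant* if $f(Uv)=Uf(v)U^\dagger$ for all $U\in\Gamma$.

### A. First step: a contracting correction

Given $v$, we look for $\psi=v+Hv$ with $H\in\mathcal V$. The equation $Q(\psi,\psi)=0$ says that $H$ is a fixed point of the Newton-type map
$$T_v(H)=H-\tfrac12Q(v+Hv,\,v+Hv).$$
Call the pair $(H,v)$ *regular* if $\Delta(v)$, $\|H\|$ and $N(Hv)$ are all at most $1/5$.

**Lemma 2.** *If $(H,v)$ and $(H',v')$ are regular, then*
$$\|T_v(H)-T_{v'}(H')\|_2\le\tfrac12\|H-H'\|_2+2\|v-v'\|.$$

*Proof.* Put $x=\|H-H'\|_2$, $y=\|v-v'\|$, $b=Hv$ and $b'=H'v'$. By (5), $N(v)$ and $N(v')$ are at most $1.1$. Since $b-b'=(H-H')v+H'(v-v')$, we have $\|b-b'\|\le1.1x+0.2y$. Bilinearity and symmetry give
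$$\begin{aligned}T_v(H)-T_{v'}(H')={}&\big[H-H'-Q((H-H')v,v)\big]-Q(H'(v-v'),v)-Q(v-v',b')\\&-\tfrac12Q(v-v',v+v')-\tfrac12Q(b-b',b+b').\end{aligned}$$
By (6), the five terms have norms at most $0.2x$, $0.22y$, $0.2y$, $1.1y$ and $0.2(1.1x+0.2y)$. Their sum is $0.42x+1.56y$. ∎

### B. Second step: keeping the iteration regular

Lemma 2 controls the iteration only in the norm $\|\cdot\|_2$, whereas regularity involves two stronger norms. Passing between them directly costs a factor $\sqrt D$.

To avoid this loss we use the other half of Lemma 2: each iterate is a Lipschitz function of the starting vector. For a random starting vector, that is enough to control the stronger norms. Let $g\in\mathbb C^D$ have independent circular complex Gaussian entries of variance $1/D$.

**Lemma 3.** *Let $f:\mathbb C^D\to\mathcal V$ be equivariant, with $\|f(v)-f(v')\|_2\le4\|v-v'\|$ for all $v,v'$. Then each of $\Delta(g)$, $\|f(g)\|$ and $N(f(g)g)$ exceeds $1/10$ with probability at most $1/D$.*

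The proof is in Appendix B. Our iterates are known to be Lipschitz only on a set of large probability, so we extend them from that set before applying the lemma. Extending a Lipschitz function in this way is a familiar device in concentration of measure; see for example [16].

*Proof of Theorem 1.* Put $H_0(v)=0$ and $H_{t+1}(v)=T_v(H_t(v))$. These maps are equivariant by (7). Let $\Omega_t$ be the set of $v$ such that
$$\Delta(v)\le\tfrac1{10},\qquad\|H_s(v)\|\le\tfrac1{10},\qquad N(H_s(v)v)\le\tfrac1{10}\qquad\text{for all }s\le t.$$
Each $\Omega_t$ is closed and invariant under $\Gamma$. By Lemma 3, $\Pr(g\notin\Omega_0)\le1/D$.

Let $v,v'\in\Omega_t$. Lemma 2 applies at the steps $0,\dots,t$. Since $\frac12\cdot4+2=4$, induction gives
$$\|H_{t+1}(v)-H_{t+1}(v')\|_2\le4\|v-v'\|.$$

Kirszbraun's theorem [17] states that a Lipschitz map from a subset of a Euclidean space to another Euclidean space extends to the whole space with the same constant. Let $\hat f$ be such an extension of the restriction of $H_{t+1}$ to $\Omega_t$, and set
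$$f(v)=\frac1{|\Gamma|}\sum_{U\in\Gamma}U^\dagger\hat f(Uv)\,U .$$
This map is equivariant and 4-Lipschitz, and it equals $H_{t+1}$ on $\Omega_t$. Lemma 3 therefore gives
$$\Pr(g\in\Omega_t\setminus\Omega_{t+1})\le2/D.$$

Let $t_0=\lceil\log_2(22\sqrt D)\rceil$. Then $\Pr(g\notin\Omega_{t_0})\le(2t_0+1)/D<1$. Fix $v\in\Omega_{t_0}$ and write $H_t=H_t(v)$.

We claim that $(H_t,v)$ is regular for every $t$. This is clear for $t\le t_0$. Let $t>t_0$ and assume it for all smaller indices. By (5) and (6), $\|H_1\|_2\le N(v)^2/2\le1$. Lemma 2 with $v'=v$ then gives
$$\|H_{s+1}-H_s\|_2\le2^{-s}\qquad(s<t). \tag{8}$$
So $Y=H_t-H_{t_0}$ satisfies $\|Y\|_2\le2^{1-t_0}\le1/(11\sqrt D)$. It follows that
$$\|Y\|\le\tfrac1{11},\qquad N(Yv)\le\sqrt D\,N(v)\|Y\|_2\le\tfrac1{10}.$$
Adding these to the bounds for $H_{t_0}$ proves the claim.

Thus (8) holds for all $s$, and $H_t$ converges to a fixed point $H$ of $T_v$ with $\|H\|\le1/5$. We have $v\ne0$ because $\Delta(0)=1$. Hence $\psi=(I+H)v$ is nonzero and satisfies $Q(\psi,\psi)=0$. Since $\mathcal V$ spans $\mathcal A$ over $\mathbb C$, normalizing $\psi$ completes the proof. ∎

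### C. The Gilbert–Varshamov bound in every local dimension

**Corollary 1.** *Let $q\ge2$, $K\ge1$ and $1\le d\le n$ be integers. A pure $((n,K,d))_q$ code exists whenever*
$$K\,V_{d-1}\le\frac{c\,q^n}{2n\ln q}. \tag{9}$$

*Proof.* Add a reference party of dimension $K$, or none if $K=1$. By (9), $D=Kq^n\le q^{2n}$. Proposition 1 involves fewer than $K^2V_{d-1}\le cD/(2n\ln q)\le cD/\ln D$ strings, so Theorem 1 applies. ∎

For example, take $K=1$ and use $V_k\le2^nq^{2k}$. Then $k$-uniform states exist whenever
$$k\le\frac n2\Big(1-\frac1{\log_2q}\Big)-\frac12\log_q\frac{2n\ln q}{c}.$$
For fixed $q\ge10$ and large $n$, this allows $k>0.34\,n$. Qubit states are at most $(n/3+O(1))$-uniform [18]. So when $q\equiv2\pmod4$, no tensor product of states of prime-power dimension is this uniform.

As a second example, take $n$ odd and $d=(n+1)/2$, so that $V_{d-1}\le2^{n-1}q^{n-1}$. We obtain a subspace of dimension $\lfloor cq/(n2^n\ln q)\rfloor$ in which every state is AME. The Singleton bound for such a subspace is $q$.

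## IV. Modified shortening: optimal quantum codes without a finite field

In [4] the state is given, and the Pauli string is chosen to suit it. Theorem 1 lets us reverse the order: we fix the strings first and then choose the state.

**Theorem 4.** *Let $n\ge4$ and $k=\lfloor n/2\rfloor$, and let $q$ be any integer with $q\ge10^9n^22^n$.*

*(a) If $n$ is odd, there is an $\mathrm{AME}(n,q)$ state $|\phi\rangle$ such that the AME states*
$$|\phi_{a,b}\rangle=(X^aZ^b)^{\otimes n}|\phi\rangle,\qquad0\le a,b\le q-1,$$
*form an orthonormal basis of a pure $((n,q^2,k))_q$ code.*

*(b) If $n$ is even, there is a $(k-1)$-uniform state $|\phi\rangle$ such that the states $(Z^b)^{\otimes n}|\phi\rangle$, $0\le b\le q-1$, form an orthonormal basis of a pure $((n,q,k))_q$ code.*

*(c) There are orthonormal states $|\chi_x\rangle$, $x\in\mathbb Z_q^{\,n-1}$, with the following property. Let $0\le\kappa\le n-1$ with $n-\kappa$ odd, and fix all but the first $\kappa$ entries of $x$. The corresponding states span a pure code*
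$$\big(\big(n,\;q^\kappa,\;(n-\kappa+1)/2\big)\big)_q .$$
*For odd $n$, every $|\chi_x\rangle$ is AME.*

*All these codes are optimal.*

We look at some examples before the proof. In (a), the codewords with $a=0$ are obtained from one AME state by the powers of the string $Z^{\otimes n}$. They span a code with the form and parameters of [4]. The string $X^{\otimes n}$ adds a second logical qudit at the same distance.

Part (c), with the fixed entries equal to zero, gives nested codes. For seven and eight parties these include
$$((7,1,4))_q\subset((7,q^2,3))_q\subset((7,q^4,2))_q,$$
$$((8,q,4))_q\subset((8,q^3,3))_q\subset((8,q^5,2))_q .$$
In general, for $1\le j\le k$, distance $k+1-j$ is reached with $2j$ logical qudits if $n$ is odd and with $2j-1$ if $n$ is even. The question in [4] asked for $j$.

*Proof of Theorem 4.* Let $q_0=10^9n^22^n$. Then $\ln q_0\le n(2+\ln10^9)\le23n$. Since $q/\ln q$ increases for $q\ge3$,
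$$\frac q{\ln q}\ge\frac{10^9}{23}\,n2^n\ge\frac{n2^n}{c}. \tag{10}$$

(a) Take $D=q^n$. Let $\mathcal E$ consist of

- the strings $E$ with $1\le\mathrm{wt}(E)\le k$;
- the strings proportional to $E\,(X^aZ^b)^{\otimes n}$, with $\mathrm{wt}(E)\le k-1$ and $(a,b)\ne(0,0)$.

A string of the second kind is not the identity, because $(X^aZ^b)^{\otimes n}$ has weight $n$. By (1) and (10),
$$|\mathcal E|\le V_k+q^2V_{k-1}\le2^nq^{n-1}\le cD/\ln D .$$
Let $|\phi\rangle$ be the state given by Theorem 1. The strings of the first kind make it AME. Each $|\phi_{a,b}\rangle$ is then AME too, since it differs from $|\phi\rangle$ by local unitaries.

For $\mathrm{wt}(E)\le k-1$, the element $\langle\phi_{a,b}|E|\phi_{a',b'}\rangle$ equals
$$\langle\phi|E\,(X^{a'-a}Z^{b'-b})^{\otimes n}|\phi\rangle$$
up to a phase. It vanishes unless $E=I$ and $(a,b)=(a',b')$. This is (2).

(b) Use the strings proportional to $E\,(Z^b)^{\otimes n}$, with $\mathrm{wt}(E)\le k-1$ and $(E,b)\ne(I,0)$. None is the identity, and there are at most $qV_{k-1}\le2^nq^{n-1}$ of them. The argument of (a) gives (2).

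(c) Add $n-1$ reference qudits, so that $D=q^{2n-1}$. For each admissible $\kappa$ put $w=(n-\kappa-1)/2$. Include in $\mathcal E$ all non-identity strings $F\otimes E$ such that

- $\mathrm{wt}(E)\le w$;
- $F$ is arbitrary on the first $\kappa$ reference qudits and is a power of $Z$ on each of the others.

By (1), this value of $\kappa$ contributes at most
$$q^{2\kappa}\,q^{n-1-\kappa}\binom nw q^{n-\kappa-1}=\binom nw\frac Dq$$
strings. The values of $w$ are distinct and smaller than $n/2$. Hence, by (10),
$$|\mathcal E|\le\frac{2^{n-1}D}{q}\le\frac{cD}{2n\ln q}\le\frac{cD}{\ln D}.$$

Write the state given by Theorem 1 as $q^{-(n-1)/2}\sum_x|x\rangle|\chi_x\rangle$. Suppose that $x$ and $y$ agree outside their first $\kappa$ entries. Then $|x\rangle\langle y|$ lies in the span of the strings $F$ allowed for this $\kappa$. As in Proposition 1,
$$\langle\chi_x|E|\chi_y\rangle=\delta_{xy}\,\mathrm{Tr}(E)/q^n\qquad\text{for }\mathrm{wt}(E)\le w .$$
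This is (2) with $d=w+1$. The case $\kappa=n-1$ shows that all the $|\chi_x\rangle$ are orthonormal. For odd $n$, the case $\kappa=0$ shows that each is AME.

In all three parts the code has dimension $q^\kappa$ with $n-\kappa$ odd, and $d=(n-\kappa+1)/2$. This is the largest integer that (3) allows. ∎

Table 1 compares Theorem 4 with earlier results that hold for unbounded $n$.

| Method | $n$ | Local dimension | Result |
|---|---|---|---|
| Modified shortening [4] | any | prime power $q\ge n-1$ | $[\![n,1,k]\!]_q$, AME codewords |
| Hermitian MDS codes [6] | any | odd prime power $q\ge n/2$ | AME state |
| Coupling [8] | odd | $q=2r$, odd prime power $r\ge\max\{n,2^{n-2}\}$ | AME state |
| Designs [10], as used in [9] | any | all large $q$, no numerical bound | AME state |
| Theorem 4(a) | odd | all $q\ge10^9n^22^n$ | pure $((n,q^2,k))_q$, AME codewords |
| Theorem 4(b) | even | all $q\ge10^9n^22^n$ | pure $((n,q,k))_q$ |

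*Table 1. Existence ranges, with $k=\lfloor n/2\rfloor$.*

The factor $2^n$ comes from counting equations. For odd $n$, the AME property imposes $V_k-1\ge\binom nk(q^2-1)^k$ real equations on $2q^n$ real unknowns. The equations outnumber the unknowns when $n\le q\le\binom nk/4$. Our threshold is within a polynomial factor of the upper end of that range.

## V. Conclusions

A random state can be corrected so that any prescribed set of at most $cD/\ln D$ non-identity Pauli strings has exactly zero expectation values. This takes the place of the finite field in two constructions. The Gilbert–Varshamov bound for pure codes holds in every local dimension, with a loss of $O(n\ln q)$ in the dimension of the code. Modified shortening gives optimal pure codes for every $q\ge10^9n^22^n$, and it has an iterated version that gains two logical qudits for each unit of distance given up.

Two questions remain open here. The first is whether AME codewords exist for even $n$ above a threshold $2^{O(n)}$. Theorem 1 cannot decide this, since one balanced cut already imposes $q^n-1$ conditions. The second is whether a subexponential threshold holds for odd $n$. That would require solving overdetermined systems, as the finite-field constructions do.

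## Appendix A. Three Gaussian inequalities

Put $p=\ln D$. For a nonnegative random variable $\xi$, write $[\xi]=(\mathbb E\,\xi^p)^{1/p}$. Let $g'$ be an independent copy of $g$.

*The Maurey–Pisier inequality* [19, Theorem 2.2]. Let $\Phi$ be a locally Lipschitz map of polynomial growth from $\mathbb C^D$ to a finite-dimensional normed space. Let $d\Phi_g$ be its real derivative, which exists almost everywhere. Then
$$\big[\,\|\Phi(g)-\mathbb E\Phi(g)\|\,\big]\le\tfrac\pi2\,\big[\,\|d\Phi_g(g')\|\,\big]. \tag{11}$$

*Matrix Gaussian series* [20, Theorem 4.1.1]. Let $S=\sum_i\gamma_iM_i$, where the $\gamma_i$ are independent real standard Gaussians and the $M_i$ are fixed complex matrices with at most $D$ rows and columns. Suppose that $\|\mathbb E\,SS^\dagger\|$ and $\|\mathbb E\,S^\dagger S\|$ are at most $\sigma^2$. Then
$$\Pr(\|S\|\ge t)\le2D\,e^{-t^2/(2\sigma^2)}.$$

So $\|S\|^2/(2\sigma^2)$ is stochastically dominated by $\ln(2D)$ plus a standard exponential variable. The latter has $L^p$ norm at most $p$. Hence $[\|S\|]^2\le[\|S\|^2]\le6\sigma^2\ln D$, and
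$$[\,\|S\|\,]\le2.5\,\sigma\sqrt{\ln D}. \tag{12}$$

*Contraction.* For every fixed $D\times D$ matrix $M$,
$$[N(Mg')]\le\|M\|\,[N(g')]. \tag{13}$$
Indeed, by the singular value decomposition, a matrix of norm at most one is the average of two unitaries. The law of $g'$ is unitarily invariant, so (13) follows from the triangle inequality.

## Appendix B. Proof of Lemma 3

We need two algebraic facts. First, an orthonormal basis $B_1,\dots,B_m$ of $\mathcal V$ is also one of $\mathcal A$, so it is related to $\mathcal E$ by a unitary change of basis. Therefore, for every matrix $M$,
$$\sum_jB_jMB_j=\sum_{E\in\mathcal E}EME^\dagger,\qquad\text{and in particular}\qquad\sum_jB_j^2=mI. \tag{14}$$
Second, conjugation by a string is an isometry of $\mathcal A$. So for $Y\in\mathcal A$,
$$\sum_{E\in\mathcal E}\|YEv\|^2=\sum_{E\in\mathcal E}\|E^\dagger YEv\|^2\le m\,N(v)^2\|Y\|_2^2. \tag{15}$$
Below, $\mathbb E'$ denotes expectation over $g'$ with $g$ fixed.

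*The bound on $\Delta(g)$.* The map $\Phi(v)=A_v^\dagger A_v$ satisfies $\mathbb E\Phi(g)=I$. Its derivative is $S+S^\dagger$, where $S=A_g^\dagger A_{g'}$. For fixed $g$, the matrix $S$ is a Gaussian series.

Since $\mathbb E'A_{g'}A_{g'}^\dagger=\delta I$, we have $\|\mathbb E'SS^\dagger\|=\delta N(g)^2$. For $Y\in\mathcal A$, (15) gives
$$\mathbb E'\|SY\|_2^2=\sum_{E\in\mathcal E}\mathbb E'\big|(Eg)^\dagger Yg'\big|^2=\frac1D\sum_{E\in\mathcal E}\|Y^\dagger Eg\|^2\le\delta N(g)^2\|Y\|_2^2 .$$
So (12) applies with $\sigma=\sqrt\delta\,N(g)$. By (11) and (5),
$$[\Delta(g)]\le2.5\pi\eta\,[N(g)]\le8\eta\,\big(1+[\Delta(g)]\big).$$
The moment $[\Delta(g)]$ is finite, so (4) gives
$$[\Delta(g)]\le16\eta,\qquad[N(g)]\le2. \tag{16}$$

*The bound on $\|f(g)\|$.* By equivariance, $\mathbb Ef(g)$ commutes with every Pauli string. It is also traceless, so it is zero.

Fix a point $g$ at which $f$ is differentiable, and put $L=df_g(g')$. The real coordinates of $g'$ have variance $1/(2D)$, and $df_g$ has norm at most 4. So $L$ is a centered Gaussian vector in $\mathcal V$ with covariance at most $8/D$ times the identity. In a suitable orthonormal basis it has the law of
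$$\sum_js_j\gamma_jB_j,\qquad s_j^2\le8/D .$$
By (14), $\|\mathbb E'L^2\|\le8\delta$. Now (11) and (12) give
$$[\,\|f(g)\|\,]\le\tfrac\pi2\cdot2.5\sqrt8\,\eta\le12\eta. \tag{17}$$

*The bound on $N(f(g)g)$.* Since $-I\in\Gamma$, the map $f$ is even. Thus $f(g)g$ has mean zero. The derivative of $v\mapsto f(v)v$ at $g$, in the direction $g'$, is $f(g)g'+Lg$.

For the first term, independence together with (13), (16) and (17) gives
$$[N(f(g)g')]\le24\eta.$$

For the second term put $h=Lg$. By (14), its covariance for fixed $g$ satisfies
$$\Sigma:=\mathbb E'hh^\dagger=\sum_js_j^2B_jgg^\dagger B_j\;\le\;\frac8D\sum_{E\in\mathcal E}Egg^\dagger E^\dagger=\frac8DA_gA_g^\dagger .$$
The matrix $A_h$ is a Gaussian series. Its first variance is bounded by
$$\|\mathbb E'A_hA_h^\dagger\|=\Big\|\sum_{E\in\mathcal E}E\Sigma E^\dagger\Big\|\le m\|\Sigma\|\le8\delta N(g)^2 .$$
For the second, let $Y\in\mathcal A$. By (15),
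$$\mathbb E'\|A_hY\|^2=\mathrm{Tr}(Y\Sigma Y^\dagger)\le\frac8D\sum_{E\in\mathcal E}\|YEg\|^2\le8\delta N(g)^2\|Y\|_2^2 .$$
Thus (12) and (16) give $[N(h)]\le2.5\sqrt8\,\eta\,[N(g)]\le15\eta$. Applying (11) with the norm $N$, we obtain
$$[N(f(g)g)]\le\tfrac\pi2(24+15)\eta\le62\eta. \tag{18}$$

*Conclusion.* By (16)–(18) and (4), each of the three variables $\xi$ in the lemma has $[\xi]\le62\eta<0.031$. Markov's inequality gives
$$\Pr(\xi>1/10)\le0.31^{\,p}\le e^{-p}=1/D. \qquad∎$$
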